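\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,tcolorbox}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\LayerSort}{\mathsf{LayerSort}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Scan}{\mathsf{Scan}}
\title{\textbf{Generalized Sorting of Posets via Online Containers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{generalized poset sorting}, an $n$-vertex graph says which pairs may be compared, the hidden order is a poset of width at most $k$, and a comparison may answer ``incomparable.'' For $k=1$ this is generalized sorting, whose query complexity recently fell from $\tO(n^{3/2})$ to $\tO(n^{4/3})$ and then to the optimal $O(n\log n)$. For larger widths, near-linear bounds were known for special graphs: complete, complete bipartite, and random.

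We show that $\tO(nk^3)$ queries suffice on \emph{every} graph when the shape of the poset is known, as it is for a total order. The algorithm needs only the sizes of the layers. It does not need even these if they change rarely or if layers of maximum size recur often. For an arbitrary poset of width at most $k$, we show that $\tO(nk^2)$ queries predict the answers on all but $n$ edges. Exact near-linear recovery with no condition on the layers remains open.

The main tool is an online procedure that is repeatedly handed a vertex with a mispredicted edge and finds such an edge at an amortized cost of $\mathrm{poly}(k,\log n)$.
\end{abstract}

\section{Introduction}

Many orders are partial, and many pairs cannot be tested. The \emph{generalized poset sorting} problem of Jiang, Wang, Zhang, and Zhang \cite{JWWZ} has both features. The input is a graph $G=(V,E)$ on $n$ vertices and a number $k$. A poset $P=(V,\prec)$ of width at most $k$ is hidden. Querying $\{u,v\}\in E$ tells us whether $u\prec v$, $v\prec u$, or neither. Every cover pair of $P$ is promised to be an edge, so that $P$ is determined by the answers. We want to recover $P$ with few adaptive queries.

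\paragraph{Background:} The case $k=1$ is generalized sorting. Huang, Kannan, and Khanna \cite{HKK} solved it with $\tO(n^{3/2})$ queries, and Kuszmaul and Narayanan \cite{KN} with $\tO(\sqrt{n|E|})$. Behnezhad and Ferrante \cite{BFa} reached $\tO(n^{4/3})$, and Khanna, Putterman, and Song \cite{KPS} independently reached $O(n\log^4n)$. The optimal bound $O(n\log n)$ is now known \cite{BFb,DM}.

For posets the picture is far less complete. On the complete graph, a case introduced by Faigle and Tur\'an \cite{FT}, the answer is $\Theta(nk+n\log n)$ \cite{DKMRV}. The paper \cite{JWWZ} gives $\tO(nk)$ for complete bipartite graphs and $\tO(nk^2)$ for random graphs. Its bound for arbitrary graphs, $\tO(nk+n^{3/2})$, requires that no edge join incomparable vertices. It names $\tO(nk)$ on all graphs as the ideal goal, and singles out incomparable edges as the obstacle. With total orders settled, the next question is:
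\begin{quote}
\emph{Can posets of bounded width be sorted with near-linearly many queries on every graph?}
\end{quote}

\paragraph{Our results:} The \emph{layers} of $P$ are $L_1,L_2,\dots$, where $L_j$ is the set of minimal elements left after deleting the earlier layers. In generalized sorting we know the shape of the order and must find which vertex sits where. We answer the question positively for every known shape. In fact the numbers $|L_j|$ are enough.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
Given the layer sizes of the hidden poset, generalized poset sorting on any graph has a randomized algorithm that is always correct and makes $\tO(nk^3)$ expected queries.
\end{theorem}
\end{tcolorbox}

For constant $k$ this is optimal up to logarithmic factors. For two classes of posets, no side information is needed.

\begin{theorem}\label{thm:blind}
There is an always correct algorithm, given only $G$ and $k$, whose expected number of queries on any graph is
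\begin{enumerate}
\item $\tO(nk^3s)$ if the sequence of layer sizes consists of $s$ constant runs, and
\item $\tO(nk^3r^3)$ if among any $r$ consecutive layers there is a maximum antichain.
\end{enumerate}
\end{theorem}

The third result makes no assumption on the layers. It does not use the promise on cover pairs either.

\begin{theorem}\label{thm:predict}
For any graph, any poset of width at most $k$, and any $1\le w\le n$, one can make $\tO(k^2n^2/w)$ queries and predict whether $x\prec y$ for every ordered pair with $\{x,y\}\in E$, so that with probability $1-n^{-2}$ at most $w$ predictions are wrong.
\end{theorem}

These results fall short of the full goal of \cite{JWWZ}. We do not obtain exact near-linear recovery for arbitrary unknown layer sizes, and our dependence on $k$ is cubic. As in \cite{KPS,DM}, we count only queries; our algorithms take exponential time.

\paragraph{Further related work:}
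Theorem~\ref{thm:predict} extends to posets the error isolation method of \cite{KPS}, in the form given in \cite{BFb,DM}. Its greedy ranking of neighbors and its compression argument come from there, and the greedy step resembles the container method of Kleitman and Winston \cite{KW}. Our main new contribution is the online search of Section~\ref{sec:search}. It uses the weighted majority algorithm \cite{LW} and a weight update borrowed from online set cover \cite{AAABN}. Checking predicted in-neighbors in random order is an idea of Lu, Ren, Sun, and Zhang \cite{LRSZ}.

\section{Our Techniques}

This section is informal and ignores logarithmic factors.

\paragraph{Why repair fails for posets:} The algorithms of \cite{KN,BFa,KPS,BFb,DM} first predict the direction of every edge. They then call the repair algorithm of \cite{LRSZ}, which pays about one query per wrong prediction. Repair relies on the fact that a missed relation $x\prec y$ was predicted as $y\prec x$, so it comes to light when we verify what lies below $x$. In a poset the pair may have been predicted incomparable, and then no such verification looks at it.

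For example, let $P$ be $k$ disjoint chains, each inducing only a path in a dense graph $G$. Predicting ``incomparable'' everywhere makes fewer than $n$ errors and tells us nothing.

\paragraph{Key ingredient: searching at a named vertex:} We remove the layers from the bottom up. A vertex is a \emph{candidate} for the next layer if no remaining vertex is known or predicted to lie below it. If there are more candidates than the layer has elements, one of them has a missed relation. So at most $k+1$ vertices contain an endpoint of an error. Querying all their edges could cost $nk$, and the situation may arise $n$ times. We show that all these searches together cost $\tO(nk^3)$.

\paragraph{Short descriptions of short lists:} Suppose $y\prec y'$ and $x\not\prec y'$. Then $x\not\prec y$. Go down one chain of a chain partition, and select a vertex whenever more than $D$ of its neighbors are not yet ruled out by the vertices selected above it. If errors are sparse, only about $n/D$ vertices get selected. The selected sequences for all $k$ chains form a \emph{template} of length about $nk/D$. From the template, each vertex can compute a list of $kD$ neighbors that contains its errors. It does not need to know its own chain or position.

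We do not know the right template, so we let all templates vote. A search tries the winning lists for $D=1,2,4,\dots$. If it has to pass scale $D$, most of the vote at that scale was wrong. This happens about $nk/D$ times, and each time costs $kD$ per vertex searched. Hence every scale costs the same.

\paragraph{Clusters of errors:} A template assumes that a selected $y'$ is not above its neighbor $x$. When errors form dense clusters, this assumption fails often, and listing the exceptions would make templates too long. Instead, $x$ is ruled out only when its selected neighbors outnumber its \emph{known} errors by a logarithmic factor. After each wrong vote we scan both endpoints, and then one more vertex, chosen among the new errors with learned probabilities. This uncovers a cluster before it can cause many wrong votes.

These extra scans use the same imperfect lists, so they may overlook errors. We let each scan continue to higher scales with a small probability. An overlooked error then has a known chance of exposing a wrong vote at a higher scale. This gives an inequality in which the total cost appears on both sides, with a small coefficient on the right.

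\section{Preliminaries}

We assume $n$ is large and $k\le n$. Logarithms are natural, $\lambda=\lceil\log_2n\rceil$, and $\tO$ hides powers of $\log n$. Answers are stored, so no run makes more than $n^2$ queries.

An \emph{arc} $x\to y$ is an edge with $x\prec y$, and $x$ is then an \emph{in-neighbor} of $y$. An arc is \emph{known} once it has been queried. We put $L_j=\emptyset$ for indices outside the range of layers. Because cover pairs are edges, each $y\in L_j$ with $j>1$ has an in-neighbor in $L_{j-1}$. Also, a vertex outside a down-set $T$ is minimal in $V\setminus T$ exactly when it has no in-neighbor outside $T$.

Call an $n\times n$ zero-one matrix \emph{$k$-nested} if its rows can be split into $k$ sequences in which every row is entrywise at least the next one, and the same is true of its columns. The complement of a $k$-nested matrix is $k$-nested. There are at most $(n+1)^{3nk}$ such matrices, since one is specified by its row sequences and $k$ cut points per column. By Dilworth's theorem, the matrix with $M(y,x)=1$ iff $x\prec y$ is $k$-nested. Its cell $(y,x)$ is \emph{allowed} if $\{x,y\}\in E$.

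The next lemma checks proposed layers and turns correct ones into the poset. The insertion step in its proof is the standard one of \cite{DKMRV,JWWZ}.

\begin{lemma}\label{lem:check}
Let $Y_1,\dots,Y_h$ be disjoint sets. Suppose each $Y_j$ contains every vertex of $V\setminus(Y_1\cup\dots\cup Y_{j-1})$ that has no in-neighbor in that set. With $O(nk\log n)$ queries we can decide whether $Y_j=L_j$ for all $j\le h$, and if so recover $P$ on their union.
\end{lemma}
\begin{proof}
Insert the vertices of $Y_1,\dots,Y_h$ in order. Keep a partition of the inserted vertices into $k$ chains of the order generated by the known arcs, and reject if none exists. To insert $y$, find its highest in-neighbor on each chain by binary search among its neighbors. If the sets are the true layers, the inserted vertices always form a down-set whose order is fully known, so we do not reject.

Give a vertex of $Y_j$ index $j$, and all other vertices index $\infty$. For each vertex $x$ and each final chain, query $x$ against its highest neighbor $y$ on that chain whose index is at most that of $x$. Reject if $x\prec y$. By transitivity, this rejects exactly when some vertex of some $Y_j$ has an in-neighbor outside the earlier sets. If that does not occur, induction gives $Y_j=L_j$.
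\end{proof}

\section{Main Algorithm $\LayerSort$}

We first describe the algorithm, assuming the following lemma. It is proved in Section~\ref{sec:search}.

\begin{lemma}\label{lem:search}
Let $M$ be a hidden $k$-nested matrix, and let $H$ be a known set of allowed cells containing at most $n$ ones, called \emph{targets}. There is a randomized procedure $\Search(Y)$ that takes a set $Y$ of at most $p$ rows, at least one of which contains an unknown target, and finds an unknown target. Any adaptive sequence of such calls, with arbitrary other queries in between, makes $O(nk^2(p+\log n)\log^3n)$ expected queries in total.
\end{lemma}

Fix a prediction with at most $n$ errors, from Theorem~\ref{thm:predict}. Let $H$ be the allowed cells predicted to be zero. The targets are then the arcs that the prediction missed, and the row of $y$ holds those entering $y$.

To treat Theorems~\ref{thm:main} and~\ref{thm:blind} together, call a sequence $b_1,b_2,\dots\in\{0,\dots,k\}$ an \emph{$r$-envelope} of $P$ if
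\begin{itemize}
\item[(E1)] for every $j$, the set $L_{j-r+1}\cup\dots\cup L_j$ has width at most $b_j$, and
\item[(E2)] any $r$ consecutive positive integers include a $j$ with $|L_j|=b_j$ or $L_j=\emptyset$.
\end{itemize}
The layer sizes form a $1$-envelope, and a reader interested only in Theorem~\ref{thm:main} may take $r=1$.

Each vertex orders its predicted in-neighbors uniformly at random, once. Given $T=L_1\cup\dots\cup L_{h-1}$, the algorithm makes attempts to find $L_h$. \emph{Whenever a query reveals a new target, the attempt is abandoned and a new one begins.} A call to $\Search$ is allowed to finish first.

\begin{algorithm}[h]
\caption{One attempt of $\LayerSort$ to find $L_h$}
\begin{algorithmic}[1]
\State $Z\gets\emptyset$.
\For{$j=h,\dots,h+r-1$}
  \State $R\gets V\setminus(T\cup Z)$.
  \For{$y\in R$}
    \While{$y$ has no known in-neighbor in $R$ but has an unqueried predicted one in $R$}
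      \State Query the first of these in the order of $y$.\label{line:block}
    \EndWhile
  \EndFor
  \State $Y_j\gets$ the vertices of $R$ with no known in-neighbor in $R$, keeping only $k+1$ if there are more.
  \State $Z\gets Z\cup Y_j$. Query all edges inside $Z$.\label{line:inside}
  \If{the order generated by the arcs inside $Z$ has width greater than $b_j$}
    \State Call $\Search(Z)$ and begin a new attempt.\label{line:search}
  \EndIf
\EndFor
\State Output $Y_h$ as the next layer, and add it to $T$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Given the first $h-1$ layers and an $r$-envelope, $\LayerSort$ outputs all remaining layers correctly with $\tO(nk^3r^2)$ expected queries.
\end{lemma}
\begin{proof}
When $y$ joins $Y_j$, each of its in-neighbors in $R$ is joined to it by an unknown target. So if line~\ref{line:inside} reveals no new target, $Y_j$ contains no arc and all arcs inside $Z$ go from earlier sets to later ones. A truncated $Y_j$ is therefore an antichain of size $k+1$ in the generated order, and it triggers line~\ref{line:search}.

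\emph{Calls to $\Search$ are valid.} Suppose that at line~\ref{line:search} no unknown target enters $Z$. Then each vertex of $Y_i$ has all its in-neighbors in $T\cup Y_h\cup\dots\cup Y_{i-1}$. Hence $T\cup Z$ is a down-set, and by induction $Z\subseteq L_h\cup\dots\cup L_j$. Any two comparable vertices of $Z$ are joined by a path of covers inside $Z$, and all edges inside $Z$ have been queried. The generated order is thus $P$ restricted to $Z$. By (E1) its width is at most $b_j$, a contradiction.

\emph{The output is correct.} In an attempt that reaches the last line, no set was truncated. By induction, $L_h\cup\dots\cup L_j\subseteq Z$ after step $j$. In particular $L_h\subseteq Y_h$. Suppose some $y\in Y_h$ lies in $L_\ell$ with $\ell>h$, and take $j\in[h,h+r-1]$ as in (E2).

If $\ell\le j$, then $y$ has an in-neighbor in $L_{\ell-1}\subseteq Z$. This arc is an unknown target when $y$ joins $Y_h$, so querying it would have ended the attempt. If $\ell>j$, then $L_j\neq\emptyset$ and $|L_j|=b_j$. The vertex $y$ is below no element of $L_j$, and it has no known in-neighbor in $Z$. So $L_j\cup\{y\}$ is an antichain of size $b_j+1$ in the generated order, and line~\ref{line:search} would have been reached. Hence $Y_h=L_h$.

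\emph{Cost.} Put $p=(k+1)r$, so that $|Z|\le p$. Each attempt finds a target or outputs a layer, so there are at most $2n$ attempts. Line~\ref{line:inside} costs $O(np^2)$ in total, and $\Search$ costs $\tO(nk^2p)$.

At line~\ref{line:block}, at most $n$ queries hit a wrong prediction. For the others, fix a linear extension that lists the layers in order. Suppose $y$ queries $x$, the $i$-th correctly predicted in-neighbor in its random order. The previous $i-1$ all lie in $T\cup Z$, while $x\notin T$. So $x$ is among the last $p+1$ of these $i$ vertices in the linear extension. This event has probability at most $(p+1)/i$. Summing over $i$ and $y$ gives $O(np\log n)$ expected queries.
\end{proof}

\section{Predicting all but a few edges}

We prove Theorem~\ref{thm:predict} for an arbitrary $k$-nested matrix and an arbitrary set of allowed cells. The main step discards half of every row while losing few ones. Put $\eta=1/(8\lambda)$.

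\begin{lemma}\label{lem:halve}
Let $16k\le D\le2n$, $d=\lfloor D/2k\rfloor$, and $z>0$. Let $H$ be a set of allowed cells of a $k$-nested matrix, with at most $D$ cells and at most $d/2$ ones in each row, and $f$ ones in total. With $\tO(nk^2(1+n/z))$ queries we can find $H'\subseteq H$ with at most $D/2$ cells per row such that, with probability $1-n^{-5}$, at most $\max(z,\eta f)$ ones of $H\setminus H'$ are left unqueried.
\end{lemma}
\begin{proof}
Let $t=\lceil2nk/d\rceil=O(nk^2/D)$ and $q=\lceil Ct\log n/\eta\rceil$ for a large constant $C$. Pad every row of $H$ to $D$ slots. Query uniformly random slots until $q$ draws have given a one. If this takes more than $2qnD/z$ draws, stop and return $H'=\emptyset$. When $f>z$, a Chernoff bound shows that this has probability at most $n^{-6}$. Otherwise we have $q$ \emph{samples}, and we query all cells of $H$ in their rows. The total cost is $O(qD(1+n/z))$, as claimed.

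A \emph{template} consists of $k$ sequences of sample indices, of total length at most $t$. Each index stands for the row of that sample. The \emph{rank} of a column in a sequence is the first position whose row has a zero of $H$ in that column, or $\infty$ if there is none. For each row and each sequence, the template \emph{keeps} the $d$ cells of $H$ in that row whose columns have the highest ranks. Ties are broken in a fixed order. It \emph{covers} the kept cells and all cells in its own rows. We choose a template that covers every sample, and let $H'$ be its kept cells.

Such a template exists. For each of the $k$ true row sequences, go through its sampled rows in order. Call a column \emph{open} if no row chosen so far from this sequence has a zero of $H$ there. Choose a row if more than $d$ of its cells lie in open columns. A chosen row closes more than $d/2$ columns, so at most $2n/d$ rows are chosen per sequence. Now consider a sampled row when it is passed over. Its ones lie in open columns, because earlier rows dominate it. It has at most $d$ cells in open columns, and open columns outrank closed ones. So all its ones are kept.

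The ones in an infinite sequence of draws are independent and uniform among the $f$ ones, and the samples are the first $q$ of them. The cells covered by a fixed template depend only on the at most $t$ samples it indexes. So the probability that it covers all samples but misses more than $\eta f$ ones is at most $e^{-\eta(q-t)}$. There are at most $(kq+1)^t$ templates, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:predict}]
Any prediction has at most $n^2$ errors. It suffices to turn a prediction with at most $W$ errors, where $W>w$, into one with at most $W/2$.

Let $H$ be the cells predicted zero, so that its errors are its ones. Start with $D=2^\lambda$ and repeat the following while $D\ge16k$, with $d=\lfloor D/2k\rfloor$.
\begin{enumerate}
\item Sample $O(k\log n)$ of the $D$ slots in each row. By a Chernoff bound, with probability $1-n^{-5}$ this lets us flag every row with more than $d/2$ ones and no row with fewer than $d/4$. Move the cells of flagged rows from $H$ into a set $J$.
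\item Replace $H$ by the set $H'$ of Lemma~\ref{lem:halve}, with $z=\eta W$, and halve $D$.
\end{enumerate}
Then query the at most $16kn$ cells that remain. Do the same for the cells predicted one, using the complement matrix and the same set $J$.

At most $2\lambda\eta W=W/4$ errors are unqueried and outside $J$. A flagged row contributes at most $D\le4kd$ cells and at least $d/4$ errors to $J$, so $|J|\le16kW$. Query $Cnk^2\log n$ random cells of $J$, and pick any $k$-nested matrix that agrees with the answers. A matrix with more than $W/4$ errors on $J$ passes each query with probability at most $1-1/(64k)$. There are at most $(n+1)^{3nk}$ matrices, so with probability $1-n^{-5}$ no such matrix survives.

The new prediction uses the true value on queried cells, the chosen matrix on the rest of $J$, and the old value elsewhere. It has at most $W/2$ errors. There are $O(\log n)$ halvings, each costing $\tO(k^2n^2/w)$, and the total failure probability is below $n^{-2}$. If a step cannot be carried out, we output an arbitrary prediction.
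\end{proof}

\section{Searching for targets online}\label{sec:search}

We now prove Lemma~\ref{lem:search}. Rows and columns are treated alike, and both are called \emph{lines}. Two lines are \emph{neighbors} if their common cell is in $H$. Let $F(x)$ be the set of neighbors of $x$ whose common cell with $x$ is a target. The $2k$ true sequences of lines have this property:
\begin{equation}\label{eq:nested}
\text{if $u'$ precedes $u$, if $u\in F(x)$, and if $u'$ is a neighbor of $x$, then $u'\in F(x)$.}
\end{equation}

The procedure works in \emph{rounds}. Let $K(x)\subseteq F(x)$ record the targets at $x$ that are known when the current round starts. All other targets are \emph{fresh} throughout that round. Put $\rho=\lceil500\log n\rceil$, and define the \emph{allowance} of $x$ as
\[
a(x)=\rho\,(1+|K(x)|).
\]

\paragraph{Templates:} For each \emph{level} $i\in\{0,\dots,\lambda\}$, a template consists of $k$ sequences of rows and $k$ sequences of columns, of total length at most $t_i=\lfloor6\rho nk/2^i\rfloor$. There are at most $(4nk+1)^{t_i}$ templates.

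The \emph{rank} of a line $x$ in a sequence is the position of the $(a(x)+1)$-st neighbor of $x$ in that sequence, or $\infty$ if there is none. For a line $u$, and for each of the $k$ sequences of lines of the same kind as $u$, the template \emph{proposes} the $2^i$ highest-ranked neighbors of $u$. Ties are again broken in a fixed order. Computing proposals takes no queries.

\begin{claim}\label{cl:template}
Each level $i$ has a template $\sigma_i$ with the following property in every round. If $u\in F(x)$, $u\notin\sigma_i$, and $|F(x)\cap\sigma_i|\le a(x)$, then $\sigma_i$ proposes $x$ for $u$.
\end{claim}
\begin{proof}
Let $a^*(x)=\rho(1+|F(x)|)\ge a(x)$. There are at most $n$ targets, so the sum of $a^*(x)+1$ over all rows, or over all columns, is at most $3\rho n$.

Go through each true sequence in order. Call $x$ \emph{open} if it is a neighbor of at most $a^*(x)$ lines chosen so far from this sequence. Choose $u$ if it has more than $2^i$ open neighbors. Each $x$ is an open neighbor of at most $a^*(x)+1$ chosen lines, so at most $3\rho n/2^i$ lines are chosen per sequence. The chosen lines form $\sigma_i$.

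Suppose $u$ is not chosen and $m$ chosen lines precede it. A neighbor of $u$ with rank greater than $m$ was open when $u$ was passed over. There are at most $2^i$ such neighbors, so all are proposed. Now let $u\in F(x)$. By \eqref{eq:nested}, each of these $m$ lines that is a neighbor of $x$ belongs to $F(x)\cap\sigma_i$. If that set has size at most $a(x)$, then $x$ has rank greater than $m$.
\end{proof}

\paragraph{Lists and scans:} Every template has a \emph{weight}, initially $1$. At the start of a round, let $\Lambda_i(u)$ be the set of lines proposed for $u$ by at least half of the total weight at level $i$. Then $|\Lambda_i(u)|\le2k\,2^i$, and $\Lambda_\lambda(u)$ contains every neighbor of $u$. The \emph{depth} of an ordered pair $(u,x)$ is the least $i$ with $x\in\Lambda_i(u)$. Lists and depths stay fixed during the round. To \emph{read} a list of $u$ is to query the cells joining $u$ to its members, and this \emph{exposes} the pairs $(u,x)$ that are fresh targets.

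Let $\gamma\ge1$ be a constant to be chosen. The procedure $\Scan(v,i)$ draws $J\in\{0,\dots,\lambda\}$ with
\[
\Pr[J\ge j]=\min(1,\gamma2^{i-j})\qquad(0\le j\le\lambda)
\]
and reads $\Lambda_0(v),\dots,\Lambda_J(v)$. Its expected cost is $O(k2^i\log n)$. The scan is \emph{complete} if it exposes every fresh target at $v$. The algorithm cannot tell whether this is so.

Finally, each line $v$ has a \emph{priority} $\pi_i(v)$ at each level, initially $1/(2n)$. Weights and priorities carry over from one call to the next.

\begin{algorithm}[h]
\caption{$\Search(Y)$}
\begin{algorithmic}[1]
\State Start a round. For $j=0,1,\dots,\lambda$, read $\Lambda_j(u)$ for all $u\in Y$, stopping after the first $j$ that exposes a pair.\label{line:first}
\While{the latest round exposed a pair of positive depth}
  \State Let $(u,x)$ be such a pair of largest depth, and let $i$ be its depth minus one.
  \State Let $K$ be the set $K(x)$ of that round.
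  \State Halve the weight of every level-$i$ template that did not propose $x$ for $u$ in that round.
  \State Start a new round. Run $\Scan(u,i)$ and $\Scan(x,i)$.\label{line:two}
  \State $N\gets$ the lines outside $K$ now known to be in $F(x)$, and $W\gets\sum_{v\in N}\pi_i(v)$.
  \State For each $v\in N$, set $\delta(v)\gets\pi_i(v)/(1+W)$ and add $\delta(v)$ to $\pi_i(v)$.
  \State Draw at most one line, picking $v\in N$ with probability $\delta(v)$, and run $\Scan(v,i)$.\label{line:draw}
\EndWhile
\end{algorithmic}
\end{algorithm}

Line~\ref{line:first} always finds an unknown target. We call an iteration of the loop a \emph{miss at level $i$}. Distinct misses concern distinct targets, so there are at most $n$ misses over all calls. Let $m_i$ be the number of misses at level $i$, let $I_i$ be the number of incomplete calls $\Scan(\cdot,i)$, and put
\[
X=\sum_i2^im_i .
\]
We bound the incomplete scans in terms of the misses, and then the misses in terms of the incomplete scans.

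\begin{claim}\label{cl:audit}
$\sum_i2^i\,\E[I_i]\le(6/\gamma)\,\E[X]$.
\end{claim}
\begin{proof}
Condition on the history before a call $\Scan(v,i)$. Let $e$ be the largest depth of a fresh target $(v,x)$, or $0$ if there is none. The scan is complete exactly when $J\ge e$. If it can be incomplete, then $e\ge1$ and it is complete with probability $\gamma2^{i-e}$. Therefore
\[
2^i\Pr[\text{incomplete}]\le2^i=\gamma^{-1}2^e\Pr[\text{complete}].
\]
When such a scan is complete, its round produces a miss at some level $i'\ge e-1$, so $2^e\le2\cdot2^{i'}$. A round has at most three scans. Summing over all scans gives the claim.
\end{proof}

\begin{claim}\label{cl:misses}
There is a constant $C$, independent of $\gamma$, such that $\E[m_i]\le C\,(t_i\log n+\E[I_i])$.
\end{claim}
\begin{proof}
Fix $i$, and write $\sigma,\pi,t$ for $\sigma_i,\pi_i,t_i$. Let $B$ be the number of level-$i$ misses at which the weight of $\sigma$ is halved. Each level-$i$ miss multiplies the total weight by at most $3/4$. Hence $2^{-B}\le(3/4)^{m_i}(4nk+1)^t$, which gives $m_i=O(t\log n+B)$.

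We now bound $B$. By Claim~\ref{cl:template}, a miss $(u,x)$ counted by $B$ has $u\in\sigma$ or $|F(x)\cap\sigma|>\rho(1+|K|)$. Each miss $(u,\cdot)$ is followed by a scan of $u$. After a complete scan of $u$, only the miss produced by that same round can be of the form $(u,\cdot)$. So at most $2t+I_i$ misses have $u\in\sigma$. At most $I_i$ misses have an incomplete scan of $x$. Call the other misses counted by $B$ \emph{hard}. At a hard miss $N=F(x)\setminus K$, and so
\begin{equation}\label{eq:hard}
|N\cap\sigma|\ge\tfrac\rho2\,(1+|K|).
\end{equation}

\emph{Effective priority.} At every level-$i$ miss, let $\beta(v)$ be the probability that a scan of $v$ at line~\ref{line:draw} would be complete. Let $g(v)$ be the sum of $\delta(v)\beta(v)$ over the misses so far, where $\delta(v)=0$ for $v\notin N$, and write $g(S)=\sum_{v\in S}g(v)$. Let $U$ be the sum of $\delta(v)(1-\beta(v))$ over all lines and all level-$i$ misses. Then $\E[U]\le\E[I_i]$.

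For a line $x$, let $c(x)$ count the complete level-$i$ scans made so far at line~\ref{line:draw} on members of $F(x)$. If a miss adds $\theta$ to $g(F(x))$, then it adds one to $c(x)$ with probability $\theta$. Since $e^{\theta/2}(1-\theta+\theta/e)\le1$, the process $\exp(g(F(x))/2-c(x))$ is a supermartingale. By the maximal inequality and a union bound, with probability $1-n^{-4}$ we have
\[
g(F(x))\le2c(x)+12\log n\qquad\text{for all $x$, at all times.}
\]
The opposite event contributes less than $1$ to $\E[m_i]$, so assume that this holds.

A line can be drawn only if it had a fresh target in the previous round. Each line is therefore drawn and completely scanned at most twice. Consider a miss $(u,x)$ produced by round $\tau$. A member of $F(x)$ that was completely scanned before round $\tau$ belongs to $K$, and round $\tau$ has at most one draw. So just before the priorities are updated, $c(x)\le2|K|+1$ and
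\begin{equation}\label{eq:g}
g(N)\le4|K|+2+12\log n .
\end{equation}

\emph{Hard misses with $W\le1+8g(N)$.} By \eqref{eq:g} and the choice of $\rho$, we have $1+W\le\frac\rho4(1+|K|)$. With \eqref{eq:hard}, this shows that $\sum_{v\in\sigma}\log\pi(v)$ increases by
\[
|N\cap\sigma|\log\Big(1+\frac1{1+W}\Big)\ge\frac{|N\cap\sigma|}{2(1+W)}\ge1 .
\]
Priorities start at $1/(2n)$ and never decrease. Their sum grows by less than one per miss, so it stays below $n+1$. Hence there are $O(t\log n)$ misses of this kind.

\emph{Hard misses with $W>1+8g(N)$.} Consider the potential
\[
\Psi=\sum_v\max\big(0,\;\pi(v)-2g(v)\big),
\]
which starts at $1$. Any miss changes $\pi(v)-2g(v)$ by $-\delta(v)+2\delta(v)(1-\beta(v))$. So the term of $v$ grows by at most $2\delta(v)(1-\beta(v))$.

Suppose now that $W>1+8g(N)$. The lines of $N$ with $g(v)>\pi(v)/4$ have total priority less than $W/2$. The other lines of $N$ thus have $\sum\delta(v)\ge\frac{W/2}{1+W}\ge\frac14$. For each of them $\pi(v)-2g(v)\ge\pi(v)/2\ge\delta(v)$, so its term receives the full change of $-\delta(v)$. As $\Psi\ge0$, there are at most $4(1+2U)$ misses of this kind.

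Altogether $B=O(t\log n+I_i+U)$, and taking expectations proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
We have $2^it_i\le6\rho nk$. Claims~\ref{cl:audit} and~\ref{cl:misses} give
\[
\E[X]\le O(nk\log^3n)+\frac{6C}{\gamma}\,\E[X].
\]
Since $X\le n2^\lambda$ is bounded, choosing $\gamma=12C$ yields $\E[X]=O(nk\log^3n)$.

If line~\ref{line:first} stops at $j$, it makes at most $4pk2^j$ queries. When $j\ge1$ it is followed by a miss at level $j-1$. There are at most $n$ calls, so this line costs $O(pk(n+X))$ in total. The scans cost $O(k\log n\cdot\E[X])$ in expectation. Adding the two bounds proves the lemma.
\end{proof}

\section{Final algorithms and query bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:predict} with $w=n$. Run $\LayerSort$ with $r=1$ and $b_j=|L_j|$, and recover $P$ by Lemma~\ref{lem:check}. The bound on the number of prediction errors is used only to count queries, so the output is always correct. If the prediction succeeds, Lemma~\ref{lem:sweep} gives $\tO(nk^3)$ expected queries. It fails with probability at most $n^{-2}$, and then we make at most $n^2$ queries.
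\end{proof}

Both parts of Theorem~\ref{thm:blind} follow from the next lemma. For the first part take $r=1$ and the layer sizes, continuing the last run forever. For the second take $s=1$ and let every $b_j$ be the width of $P$.

\begin{lemma}[Full version of Theorem~\ref{thm:blind}]
There is an always correct algorithm, given only $G$ and $k$, that makes $\tO(nk^3sr^3)$ expected queries whenever $P$ has an $r$-envelope consisting of $s$ constant runs.
\end{lemma}
\begin{proof}
Compute a prediction as above. Given the first $h-1$ layers, we can find $L_h$ \emph{directly} with $\tO(nk^3)$ expected queries. Form the set $Y_h$ as in $\LayerSort$, but without truncating it. While it has more than $k$ vertices, call $\Search$ on $k+1$ of them and form it again. These calls are valid because $|L_h|\le k$. Then query all edges at the at most $k$ remaining vertices.

Suppose first that $r$ is known. We work in phases, using new copies of $\Search$ and new random orders each time. A phase that starts with $h-1$ known layers does the following.
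\begin{enumerate}
\item Find $L_h,\dots,L_{h+r-1}$ directly, and stop if these exhaust $V$. Let $b$ be their largest size.
\item Run $\LayerSort$ from layer $h$ with the constant sequence $b$. Abort if a call to $\Search$ finds nothing, or if the cost exceeds twice the bound of Lemma~\ref{lem:sweep}.
\item Find the longest correct prefix of its output by binary search with Lemma~\ref{lem:check}, and keep all layers found. The lemma applies because an output set is never truncated.
\end{enumerate}
A phase keeps only correct layers, and its expected cost is $\tO(nk^3r^2)$.

Let the run of the envelope containing $h$ end at $h'$, which may be infinite. If $h+r-1>h'$, the first step takes us beyond that run. Otherwise (E1) and (E2) show that $b$ equals the value of the run. To find layer $\ell$, $\LayerSort$ reads only $b_\ell,\dots,b_{\ell+r-1}$. So up to layer $h'-r+1$ it behaves exactly as it would with the true envelope. By Markov's inequality, with probability at least $1/2$ it outputs all those layers before aborting. The next phase then leaves the run. The expected number of phases is thus $O(s)$. Lemma~\ref{lem:check} recovers $P$ at the end.

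If $r$ is unknown, run one copy for each $r\le n$. Give copy $r$ a share of the queries proportional to $1/r$, and stop when any copy finishes. This costs a further factor of $O(r\log n)$.
\end{proof}

The envelope has one purpose: it certifies that a small set of vertices meets an unknown target. Without it, a vertex can be placed too early and the error noticed much later, when many vertices could be responsible. We do not know whether this difficulty is inherent.

\begin{thebibliography}{DKMRV11}
\bibitem[AAABN09]{AAABN} N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor. The online set cover problem. \emph{SIAM J. Comput.}, 2009.
\bibitem[BF26a]{BFa} S.~Behnezhad and S.~Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.
\bibitem[BF26b]{BFb} S.~Behnezhad and S.~Ferrante. Optimal generalized sorting in polynomial time. arXiv:2612.27929, 2026.
\bibitem[DM26]{DM} M.~Daliri and L.~Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.
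\bibitem[DKMRV11]{DKMRV} C.~Daskalakis, R.~Karp, E.~Mossel, S.~Riesenfeld, and E.~Verbin. Sorting and selection in posets. \emph{SIAM J. Comput.}, 2011.
\bibitem[FT88]{FT} U.~Faigle and G.~Tur\'an. Sorting and recognition problems for ordered sets. \emph{SIAM J. Comput.}, 1988.
\bibitem[HKK11]{HKK} Z.~Huang, S.~Kannan, and S.~Khanna. Algorithms for the generalized sorting problem. \emph{FOCS}, 2011.
\bibitem[JWZZ23]{JWWZ} S.~H.-C.~Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang. Algorithms for the generalized poset sorting problem. arXiv:2304.01623, 2023.
\bibitem[KPS26]{KPS} Khanna, Putterman, and Song. Preprint on generalized sorting, 2026. Cited as described in \cite{BFb,DM}.
\bibitem[KW82]{KW} D.~Kleitman and K.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 1982.
\bibitem[KN21]{KN} W.~Kuszmaul and S.~Narayanan. Stochastic and worst-case generalized sorting revisited. \emph{FOCS}, 2021.
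\bibitem[LW94]{LW} N.~Littlestone and M.~Warmuth. The weighted majority algorithm. \emph{Inform. and Comput.}, 1994.
\bibitem[LRSZ21]{LRSZ} P.~Lu, X.~Ren, E.~Sun, and Y.~Zhang. Generalized sorting with predictions. \emph{SOSA}, 2021.
\end{thebibliography}

\end{document}
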